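\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\bf Mode matching beyond constant deceleration:\\
The backreaction of a massless scalar for an arbitrary expansion history}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
We study a massless scalar field with curvature coupling $\xi$ in a flat FLRW universe which begins in a radiation era, with the field in its Bunch-Davies vacuum. Afterwards the equation of state may vary in any smooth way, with bounded derivatives per e-fold, in the range $-1\leq w_b\leq 1/3$. We prove that the renormalised one loop energy density cannot outgrow the background by a power of the scale factor, in any such history, if and only if $0\leq\xi\leq\xi_c$. The critical coupling $\xi_c\simeq1.78$ is the root of an elementary equation. Inside this interval the ratio of the two densities is bounded for all time, and at its ends the ratio grows at most logarithmically. For $\xi<0$ the known growth rate at constant deceleration turns out to be the largest possible one. For $\xi>\xi_c$ an alternation of radiation and inflation produces power law growth, although the effective mass squared $\xi R$ is never negative. The sign of $\xi R$ therefore does not decide whether backreaction can become important.

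\section{Introduction}

A homogeneous, isotropic and spatially flat universe has the line element
\begin{equation}
 ds^2=-dt^2+a^2d\vec x^{\,2}=a^2(-d\eta^2+d\vec x^{\,2})\,.
\end{equation}
Its expansion is described by $H=\dot a/a$ and $\epsilon=-\dot H/H^2$. These determine the Ricci scalar and, through the Friedmann equations, the density $\rho_b$ and equation of state parameter $w_b$ of the background,
\begin{equation}
 R=6(2-\epsilon)H^2\,,\qquad \rho_b=3M_P^2H^2\,,\qquad \epsilon=\tfrac32(1+w_b)\,,
\end{equation}
where $M_P$ is the reduced Planck mass. Vacuum energy, matter, radiation and all their mixtures have $0\leq\epsilon\leq2$. In this range $H$ does not increase and $R$ is not negative.

The expansion amplifies the long wavelength fluctuations of a massless scalar, so much so that the Bunch-Davies vacuum is often infrared divergent~\cite{FP}. Janssen and Prokopec~\cite{JP} removed the divergence by matching an era of constant $\epsilon$ onto an earlier radiation era. They then asked whether the quantum energy density $\rho_q$ grows relative to $\rho_b$. For $\epsilon<2$ they found growth when
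\begin{equation}\label{JP}
 \xi<0\quad(\epsilon<1)\,,\qquad\quad
 \xi<-\frac{\epsilon-1}{3(2-\epsilon)}\quad(1<\epsilon<2)\,,
\end{equation}
and they concluded that backreaction requires $\xi R<0$. For the de Sitter case see also Ref.~\cite{AEHMM}.

This analysis has since been extended to other backgrounds. Koivisto and Prokopec~\cite{KP} treated an exactly solvable family of smooth transitions. A succession of inflation, radiation and matter was studied for $\xi=0$ by Glavan, Prokopec and Prymidis~\cite{GPP} and by Aoki, Iso and Sekino~\cite{AIS}, and for $\xi\neq0$ by Glavan, Prokopec and van der Woude~\cite{GPW}. All these works rely on explicit mode functions, and so each concerns a special family of histories. Other histories can behave differently: an oscillating inflaton makes $R$ oscillate through both signs and excites a nonminimally coupled field resonantly~\cite{BL}. Cosmologies with many alternating stages of acceleration and deceleration have also been proposed~\cite{DK}.

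Here we settle the question of Ref.~\cite{JP} for the whole class of histories with $0\leq\epsilon\leq2$, which we define precisely in section~\ref{s:match}. Let the radiation era end at $a=1$, $H=\hat H$, and let $\xi_c\simeq1.78$ be the unique root above $1/3$ of
\begin{equation}\label{xic}
 \ln\frac{27\xi^3}{(6\xi-1)^2}
 =\frac2s\Big[\pi-\arctan\frac{(3\xi-1)s}{15\xi-3}\Big]\,,\qquad s=\sqrt{48\xi-9}\,.
\end{equation}
We prove that the renormalised energy density and pressure obey, for every history and all $a\geq1$,
\begin{equation}\label{main}
 \frac{|\rho_q|+|p_q|}{\rho_b}\leq C\,\frac{\hat H^2}{M_P^2}\times
 \begin{cases}
 (1+\ln a)\,a^{\sqrt{9-48\xi}-3}\,, & \xi\leq0\,,\\
 1\,, & 0<\xi<\xi_c\,,\\
 1+\ln a\,, & \xi=\xi_c\,.
 \end{cases}
\end{equation}
For $\xi<0$ the power of $a$ is attained. For every $\xi>\xi_c$ we construct a history in which $|\rho_q|/\rho_b$ grows as a power of $a$.

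We do not solve for the mode functions. Instead we regard $\epsilon$ as a control and look for a quantity which no choice of the control can increase. Extremal norms and worst trajectories are established tools for switched linear systems in the plane~\cite{Bar,Bos,BBM}, and our treatment of the homogeneous mode follows that idea. A mode with $k\neq0$ carries a third variable, $k/(aH)$, and it may cross the Hubble radius infinitely often. The main new step is a Lyapunov function which is sharp and works for all $k$ at once.

Sections~\ref{s:field} and~\ref{s:match} describe the field and its state, and section~\ref{s:ren} the renormalised stress tensor. In section~\ref{s:int} we reduce upper and lower bounds on it to properties of a single mode. We establish these properties for each range of $\xi$ in section~\ref{s:scal}. Section~\ref{s:comp} compares the outcome with constant deceleration, and section~\ref{s:sum} concludes.

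\section{A massless scalar field}\label{s:field}

The field obeys $(\Box-\xi R)\phi=0$ in four dimensions. We use $N=\ln a$ as time, and write
\begin{equation}
 \kappa=6\xi-1\,,\qquad \delta=2-\epsilon\,,\qquad \cH=aH\,,\qquad x=k/\cH\,.
\end{equation}
Radiation has $\delta=0$ and de Sitter space has $\delta=2$. The mode functions are $\psi/(a\sqrt{2k})$, where
\begin{equation}\label{psi}
 \psi''+(k^2+U)\psi=0\,,\qquad U=\kappa\delta\cH^2\,,
\end{equation}
and primes on functions denote $d/d\eta$. In terms of $f=k\psi/a$ and $u=k\psi'/(a\cH)$ this becomes
\begin{equation}\label{sys}
 \partial_Nf=u-f\,,\qquad
 \partial_Nu=-\delta(u+\kappa f)-x^2f\,,\qquad
 \partial_Nx=(1-\delta)x\,.
\end{equation}
We abbreviate the first two equations as $\partial_Nz=Az$, with $z=(f,u)^{\sf T}$. The real matrix which evolves $z$ from $N'$ to $N$ is called $\cT(N,N')$.

We measure $z$ by $\|z\|^2=(1+x^2)|f|^2+|u|^2$. Thus $\|z\|=|Dz|$, where $D={\rm diag}(\sqrt{1+x^2},1)$ and $|\cdot|$ is the Euclidean vector or operator norm. Correspondingly $\|\cT\|=|D(N)\cT D(N')^{-1}|$, and $\|\Gamma\|=|D\Gamma D|$ for a matrix $\Gamma$ of bilinears in $z$.

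For a real solution define $E=u^2+x^2f^2$ and $y=u/f$. Eq.~(\ref{sys}) gives
\begin{align}
 \partial_NE&=-2\delta\,(E+\kappa uf)\,,\label{E}\\
 \partial_Ny&=-Q_\delta(y)-x^2\,,\qquad Q_\delta(y)\equiv y(y-1)+\delta(y+\kappa)\,.\label{ric}
\end{align}

\section{Smooth matching}\label{s:match}

We call a history \emph{admissible} if
\begin{itemize}
\item $\epsilon(N)$ is smooth and equals $2$ for $N\leq0$;
\item $0\leq\epsilon\leq2$ at all times;
\item the first five derivatives of $\epsilon(N)$ are bounded by some finite number $L$.
\end{itemize}
The last condition excludes sudden transitions, which produce an infinite energy density~\cite{JP,GPP}. It does not require slow variation, since $L$ is arbitrary.

The state is the Bunch-Davies vacuum of the radiation era, $\psi=e^{-ik\eta}$ for $N\leq0$. If we put $\eta=0$ at $N=0$, then
\begin{equation}\label{init}
 z(0)=k\,(1,-ix_0)^{\sf T}\,,\qquad x_0=k/\hat H\,.
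\end{equation}

Below, $C$ and $c$ are positive constants which may change from line to line. They never depend on $k$ or on time. In Eq.~(\ref{main}), $C$ depends only on $\xi$, on $L$, on the finite renormalisation constants and on $\mu/\hat H$, where $\mu$ is the renormalisation scale. In the lower bounds and in section~\ref{s:comp} the constants may also depend on the history.

\section{Energy momentum tensor and renormalisation}\label{s:ren}

Let $\Gamma={\rm Re}(zz^\dagger)$, which obeys
\begin{equation}\label{Gam}
 \partial_N\Gamma=A\Gamma+\Gamma A^{\sf T}\,.
\end{equation}
Let $X$ stand for the coincident propagator $\Phi=\langle\phi^2\rangle$, for $\rho_q/H^2$, or for $T_q/H^2$, where $T_q=3p_q-\rho_q$ is the trace. Inserting the mode expansion into $\phi^2$ and into
\[
 T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-\tfrac12g_{\mu\nu}(\partial\phi)^2
 +\xi(G_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box)\phi^2
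\]
gives formally $8\pi^2X=\int_0^\infty\ell(\Gamma)\,dk/k$, with respectively
\begin{equation}
\begin{split}
 \ell_\Phi&=2\Gamma_{11}\,,\\
 \ell_\rho&=\Gamma_{22}+2\kappa\Gamma_{12}+(x^2-\kappa)\Gamma_{11}\,,\\
 \ell_T&=-2\kappa\big[\Gamma_{22}-2\Gamma_{12}+(1-x^2-6\xi\delta)\Gamma_{11}\big]\,.
\end{split}
\end{equation}
In each case $|\ell(\Gamma)|\leq C\|\Gamma\|$.

To isolate the divergences, we express $\Gamma$ through $\cA=|\psi|^2$,
\begin{equation}\label{GA}
 \Gamma_{11}=\frac{k^2}{a^2}\cA\,,\qquad
 \Gamma_{12}=\frac{k^2}{a^2}\frac{\cA'}{2\cH}\,,\qquad
 \Gamma_{22}=\frac{k^2}{a^2}\frac{\frac12\cA''+(k^2+U)\cA}{\cH^2}\,.
\end{equation}
For any function $\cA$ these expressions satisfy the $11$ and $12$ components of (\ref{Gam}). The $22$ component is $k^2/(a^2\cH^3)$ times the equation
\begin{equation}\label{third}
 \tfrac12\cA'''+2(k^2+U)\cA'+U'\cA=0\,.
\end{equation}
Define $\Gamma^{\rm ad}$ by inserting into (\ref{GA}) the adiabatic approximation
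\begin{equation}
 \cA^{\rm ad}=1-\frac{U}{2k^2}+\frac{B}{k^4}\,,\qquad B=\frac{3U^2+U''}{8}\,.
\end{equation}
In (\ref{third}) the orders $k^0$ and $k^{-2}$ cancel, leaving $k^{-4}(\frac12B'''+2UB'+U'B)$. For an admissible history this is bounded by $C\cH^7/k^4$. Hence $\Gamma^{\rm ad}$ solves (\ref{Gam}) up to an error of norm at most $CH^2/x^2$. Furthermore,
\[
 \ell(\Gamma^{\rm ad})=H^2(\alpha_4x^4+\alpha_2x^2+\alpha_0+\alpha_{-2}x^{-2})\,,
\]
where the $\alpha_j$ are bounded polynomials in $\delta$ and its derivatives.

We use two standard facts about renormalisation. The first is that the renormalised quantities are~\cite{Bunch,BD,GPW}
\begin{equation}\label{ren}
 8\pi^2X=\lim_{\Lambda\to\infty}\bigg[\int_0^\Lambda\frac{dk}{k}\,\ell(\Gamma)
 -H^2\Big(\frac{\alpha_4\Lambda^4}{4\cH^4}+\frac{\alpha_2\Lambda^2}{2\cH^2}
 +\alpha_0\ln\frac{\Lambda}{\mu a}\Big)\bigg]+H^2\alpha_{\rm loc}\,.
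\end{equation}
Here $\alpha_{\rm loc}$ is a polynomial in $\delta$ and its first two derivatives, which contains the anomaly and the finite counterterms. Newton's constant and the cosmological constant have their renormalised values and belong to the background. The second fact is that the stress tensor is conserved, and that its trace equals $\frac\kappa2\Box\Phi$ plus a linear combination of $\Box R$ and terms quadratic in the curvature~\cite{Mor,MPS}. Thus
\begin{equation}\label{trace}
 \partial_N\rho_q+4\rho_q=-T_q
 =\frac\kappa2H^2\big[\partial_N^2\Phi+(1+\delta)\partial_N\Phi\big]+O(H^4)\,.
\end{equation}

Choose a smooth step $\theta(x)$ which rises from $0$ at $x\leq1$ to $1$ at $x\geq2$, and put $\Delta=\Gamma-\theta\,\Gamma^{\rm ad}$. The integral of $\theta\,\ell(\Gamma^{\rm ad})$ reproduces the subtraction in (\ref{ren}) up to $H^2[\alpha_0\ln(\mu/H)+O(1)]$. This is $O(\hat H^2)$, because $H\leq\hat H$ for $N\geq0$. Therefore
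\begin{equation}\label{XD}
 8\pi^2X=\int_0^\infty\frac{dk}{k}\,\ell(\Delta)+O(\hat H^2)\,.
\end{equation}

\section{The mode integrals}\label{s:int}

\subsection{The ultraviolet}

The matrix $\Delta$ obeys (\ref{Gam}) with a source, which comes from the error in $\Gamma^{\rm ad}$ and from the derivative of $\theta$. The source vanishes for $x<1$ and has norm at most $CH^2/x^2$. At $N=0$ we have $\Gamma^{\rm ad}=\Gamma$. So $\Delta(0)$ vanishes for $x_0\geq2$, and by (\ref{init}) its norm is at most $C\hat H^2x_0^2$. Variation of constants then gives
\begin{equation}\label{duh}
 \int_0^\infty\frac{dk}{k}\|\Delta(N)\|\leq C(I_1+I_2)\,,
\end{equation}
where
\begin{equation}
\begin{split}
 I_1&=\hat H^2\int_0^2\frac{dx_0}{x_0}\,x_0^2\,\|\cT(N,0)\|^2\,,\\
 I_2&=\int_0^NdN'\,H^2(N')\int_{x(N')\geq1}\frac{dk}{k}\,\frac{\|\cT(N,N')\|^2}{x^2(N')}\,.
\end{split}
\end{equation}

Let $x_*=\max(2,|\kappa|)$. Since $2|uf|\leq E/x$, Eq.~(\ref{E}) gives $\partial_NE\leq-\delta E$ for $x\geq x_*$. There we also have $E\leq\|z\|^2\leq2E$. Hence
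\begin{equation}\label{sub}
 \|\cT(N,N')\|^2\leq2\,e^{-\int_{N'}^N\delta}
 \qquad\text{if } x\geq x_* \text{ on } [N',N]\,.
\end{equation}
This decay stops in a radiation era, but then $H$ decreases instead. Inserting $1=(\epsilon+\delta)/2$ under the integral and using $\partial_NH^2=-2\epsilon H^2$, we find for any $c>0$
\begin{equation}\label{int}
 \int_0^NdN'\,H^2(N')\,e^{-c\int_{N'}^N\delta}\leq\Big(\frac14+\frac1{2c}\Big)\hat H^2\,.
\end{equation}
In particular, the modes with $k>K\equiv x_*\max_{[0,N]}\cH$, which have never come near the Hubble radius, contribute only $O(\hat H^2)$ to (\ref{duh}).

\subsection{The infrared}

Suppose that for some $\lambda\in[0,1]$ and some real $\sigma$,
\begin{equation}\label{hyp}
 \|\cT(N,N')\|^2\leq C\Big(\frac{x(N)}{x(N')}\Big)^{2\lambda}e^{2\sigma(N-N')}
\end{equation}
for all $k$ and all $N\geq N'\geq0$. We shall verify this in section~\ref{s:scal} by exhibiting a \emph{Lyapunov function}. By this we mean a function $V(f,u,x)$ which lies between two positive multiples of $x^{-2\lambda}\|z\|^2$, and for which $e^{-2\sigma N}V$ does not increase along real solutions.

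If $x>x_*$ throughout $[N',N]$ we use (\ref{sub}). Otherwise let $N_1$ and $N_2$ be the first and last times in $[N',N]$ at which $x\leq x_*$. Using (\ref{hyp}) between them and (\ref{sub}) outside, we get
\begin{equation}\label{three}
 \|\cT(N,N')\|^2\leq C\Big(\frac{x(N_2)}{x(N_1)}\Big)^{2\lambda}e^{2\sigma(N_2-N_1)}\,
 e^{-\int_{N'}^{N_1}\delta-\int_{N_2}^N\delta}\,.
\end{equation}

In $I_2$ we have $x(N_1)\geq1$, so the ratio of the $x$'s is at most $x_*$. For $\sigma\geq0$ this gives $I_2\leq C\hat H^2Ne^{2\sigma N}$. For $\sigma<0$ put $c=\min(1,|\sigma|)$. Since $\delta\leq2$, we then have $\|\cT\|^2\leq C\exp(-c\int_{N'}^N\delta)$, and (\ref{int}) gives $I_2\leq C\hat H^2$.

In $I_1$ we have $N_1=0$. Since $|\partial_N\ln x|\leq1$, both $x_0$ and $x(N_2)$ are at most $m=\min(x_*,x_0e^{N_2})$. Because $0\leq\lambda\leq1$, it follows that
\[
 x_0^2\,\|\cT(N,0)\|^2\leq Cm^2e^{2\sigma N_2}\,.
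\]
For $\sigma\geq0$ we replace $N_2$ by $N$ and obtain $I_1\leq C\hat H^2(1+N)e^{2\sigma N}$. For $\sigma<0$ we use $m^2\leq C(x_0e^{N_2})^c$. The right hand side is then at most $Cx_0^c$, so $I_1\leq C\hat H^2$.

By (\ref{XD}), the condition (\ref{hyp}) therefore implies
\begin{equation}\label{upper}
 \frac{|\rho_q|+|p_q|}{\rho_b}\leq C\frac{\hat H^2}{M_P^2}\times
 \begin{cases}1\,,&\sigma<0\,,\\(1+\ln a)\,a^{2\sigma}\,,&\sigma\geq0\,.\end{cases}
\end{equation}

\subsection{A lower bound}\label{s:low}

Consider an admissible history which is periodic for large $N$, with period $n$. Constant $\epsilon$ is a special case. We make three assumptions:
\begin{enumerate}
\item[(i)] The mean $\bar q$ of the deceleration parameter $1-\delta$ over a period is not zero.
\item[(ii)] The $k=0$ evolution matrix over one period has two real eigenvalues of different modulus. We write the larger modulus as $e^{\sigma_0n}$.
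\item[(iii)] The $k=0$ solution with $z(0)=(1,0)^{\sf T}$ has a nonzero component along the dominant eigenvector.
\end{enumerate}
We now show that, provided $\gamma\equiv2\sigma_0-2\max(\bar q,0)$ is positive,
\begin{equation}\label{lower}
 \limsup_{a\to\infty}\;a^{-\gamma}\,|\rho_q|/\rho_b>0\,.
\end{equation}
We shall need this only for $\kappa\neq0$. Since $\ell_\rho$ has no definite sign, we first bound $\Phi$.

By (ii), the $k=0$ evolution obeys $|\cT_0(N,N')|\leq Ce^{\sigma_0(N-N')}$. By (iii), the solution starting from $(1,0)^{\sf T}$ has $|f|\geq ce^{\sigma_0N}$ at a sequence of late times spaced by $n$. Here we used that $f$ cannot vanish identically on a nonzero solution.

Take one of these times $N$, and take $k\leq k_N\equiv\beta\hat He^{-\max(\bar q,0)N}$ with $\beta$ small. Since $\ln(\cH/\hat H)=-\bar qN+O(1)$, assumption (i) gives $\int_0^Nx^2dN'\leq C\beta^2$. By (\ref{init}), ${\rm Re}\,z/k$ is the real solution starting from $(1,0)^{\sf T}$. We treat the term $x^2f$ in (\ref{sys}) as a perturbation. Gronwall's inequality then shows that this solution differs from the $k=0$ one by at most $C\beta^2e^{\sigma_0N}$. For a sufficiently small fixed $\beta$ we conclude that $|f|\geq cke^{\sigma_0N}$.

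In (\ref{XD}) the modes with $k>K$ contribute $O(\hat H^2)$. For $k\leq K$ the subtraction $\theta\,\Gamma^{\rm ad}_{11}$ integrates to at most $CK^2/a^2\leq C\hat H^2$, while $\Gamma_{11}=|f|^2$ is not negative. Along our sequence of times, therefore,
\begin{equation}\label{Phi}
 4\pi^2\Phi\geq\int_0^{k_N}\frac{dk}{k}|f|^2-C\hat H^2\geq\hat H^2\big(ce^{\gamma N}-C\big)\,.
\end{equation}
Now put $r=\rho_q/H^2$ and $Z=\frac\kappa2\partial_N\Phi-r$. Eq.~(\ref{trace}) becomes
\begin{equation}
 \partial_NZ+(1+\delta)Z=(\delta-1)r+O(\hat H^2)\,.
\end{equation}
If $r$ were $o(e^{\gamma N})$, the same would hold for $Z$, then for $\partial_N\Phi$, and then for $\Phi$. This contradicts (\ref{Phi}) and proves (\ref{lower}).

\section{The scaling of the quantum fluid}\label{s:scal}

For $\xi<1/3$ one family of Lyapunov functions suffices. For $b>0$ let
\begin{equation}\label{V1}
 V=x^{-2\lambda}\max(E,\,b^2f^2)\,.
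\end{equation}
Where $E$ is the larger entry we have $|uf|\leq E/b$, which we use in (\ref{E}). Where $b^2f^2$ is the larger we have $|u|\leq b|f|$, which we use in (\ref{sys}). Since $V$ is locally Lipschitz in $N$, it is enough to bound its derivative almost everywhere, and we find
\begin{equation}\label{rate}
 \tfrac12\partial_N\ln V\leq\max\Big\{\delta\Big(\frac{|\kappa|}{b}-1\Big),\;b-1\Big\}-\lambda(1-\delta)\,.
\end{equation}

\subsection{The case when $\xi\leq0$}\label{s:neg}

Here $\kappa\leq-1$. We treat at once the narrower classes $\epsilon_m\leq\epsilon\leq2$, with $0\leq\epsilon_m<2$. Put $\delta_m=2-\epsilon_m$, and let $b$ be the positive root of
\[
 b(b-1)=\delta_m(|\kappa|-b)\,.
\]
Then $1\leq b\leq|\kappa|$, and the maximum in (\ref{rate}) equals $b-1$ for all $\delta\leq\delta_m$. Choose $\lambda=0$ if $\epsilon_m\leq1$ and $\lambda=1$ otherwise. Then (\ref{hyp}) and (\ref{upper}) hold with $2\sigma=2(b-1)-2\max(\epsilon_m-1,0)$, which is
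\begin{equation}\label{gamma}
 \gamma(\xi,\epsilon_m)=\sqrt{(1-\epsilon_m)^2+4(1-6\xi)(2-\epsilon_m)}-2-|1-\epsilon_m|\,.
\end{equation}
Setting $\epsilon_m=0$ gives the first line of (\ref{main}).

When it is positive and $\epsilon_m\neq1$, the exponent (\ref{gamma}) is attained by any history which ends with $\epsilon=\epsilon_m$. Indeed, the $k=0$ eigenvectors then have slopes $y$ equal to the roots of $Q_{\delta_m}$, and growth rates $y-1$. One root is $b$ and the other is negative. For $\kappa<0$ the system preserves the region $f>0$, $u\geq0$, so the solution starting from $(1,0)^{\sf T}$ never has negative slope. Assumptions (i)--(iii) therefore hold, with $\sigma_0=b-1$ and $\bar q=\epsilon_m-1$.

\subsection{The case when $0<\xi<1/3$}\label{s:small}

Here $|\kappa|<1$. Choose
\[
 |\kappa|<b<1\,,\qquad 0<\lambda<\min\{1-b,\;2(1-|\kappa|/b)\}\,.
\]
The right hand side of (\ref{rate}) is convex in $\delta$, and it is negative at $\delta=0$ and at $\delta=2$. Hence (\ref{hyp}) holds with some $\sigma<0$, and (\ref{upper}) gives a uniform bound.

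\subsection{The case when $1/3\leq\xi\leq\xi_c$}\label{s:main}

Now $1\leq\kappa\leq\kappa_c\equiv6\xi_c-1$, and $\kappa_c<10$ by Appendix~A. We shall prove (\ref{hyp}) with $\lambda=1$. We take $\sigma=0$ if $\kappa=\kappa_c$, and otherwise we take $\sigma$ negative and sufficiently close to zero.

We look for a Lyapunov function of the form
\begin{equation}\label{V2}
 V=\frac{f^2}{x^2}\big[P(y)+x^2\big]\,.
\end{equation}
Writing $P_y=dP/dy$, we get from (\ref{sys}) and (\ref{ric})
\begin{equation}\label{dV}
 \partial_NV-2\sigma V=\frac{f^2}{x^2}\Big\{2(y-2+\delta-\sigma)P-P_yQ_\delta
 +x^2\big[2(y-1-\sigma)-P_y\big]\Big\}\,.
\end{equation}
The expression in braces is affine in $\delta$ and $x^2$. It is therefore nonpositive for all histories and all wavelengths if
\begin{align}
 P_yQ_0&\geq2(y-2-\sigma)P\,,\label{c0}\\
 P_yQ_2&\geq2(y-\sigma)P\,,\label{c2}\\
 P_y&\geq2(y-1-\sigma)\,.\label{cx}
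\end{align}
The first two conditions control radiation and de Sitter expansion. The third controls the gradient term.

\paragraph{The two outer pieces.}
Note that $Q_2=y^2+y+2\kappa>0$, and let $\tau(y)=\int_{-\infty}^yd\tilde y/Q_2(\tilde y)$. The functions
\begin{equation}
 P_+=y^2\Big(\frac{y}{y-1}\Big)^{2+2\sigma}\quad(y>1)\,,\qquad\quad
 P_-=Q_2\,e^{-(1+2\sigma)\tau}
\end{equation}
give equality in (\ref{c0}) and in (\ref{c2}) respectively. We also have the identity
\begin{equation}\label{id}
 (y-\sigma)Q_0-(y-2-\sigma)Q_2=2(\kappa-1-\sigma)(y_s-y)\,,\qquad
 y_s=\frac{\kappa(2+\sigma)}{\kappa-1-\sigma}\,.
\end{equation}
Since $\kappa<10$, we have $y_s>11/5$ for small $|\sigma|$. The identity shows that $P_+$ also obeys (\ref{c2}) for $y\geq y_s$, and that $P_-$ also obeys (\ref{c0}) for $y\leq y_s$.

At $\sigma=0$ we have $y_s=2\kappa/(\kappa-1)$ and $Q_2(y_s)=\frac12(\kappa+1)y_s^2$, so that
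\begin{equation}\label{G}
 \frac{P_-(y_s)}{P_+(y_s)}=G^2\equiv\frac{(\kappa+1)^3}{8\kappa^2}\,e^{-n_d}\,,\qquad
 n_d\equiv\tau\Big(\frac{2\kappa}{\kappa-1}\Big)\,.
\end{equation}
Appendix~A shows that $G<1$ for $1\leq\kappa<\kappa_c$ and $G=1$ at $\kappa_c$. The ratio $P_-/P_+$ is continuous in $\sigma$ and $1/y$, including at $1/y=0$, which is needed for $\kappa=1$. For our choice of $\sigma$ we thus have
\begin{equation}\label{order}
 P_-(y_s)\leq P_+(y_s)\,.
\end{equation}

\paragraph{The gradient condition.}
For $P_+$, condition (\ref{cx}) reads
\[
 (y-2-\sigma)\Big(\frac y{y-1}\Big)^{3+2\sigma}-(y-1-\sigma)\geq0\,.
\]
At $\sigma=0$ the left hand side equals $[2y(y-1)(y-2)-1]/(y-1)^3$, which is positive for $y\geq11/5$. It is jointly continuous in $\sigma$ and $1/y\in[0,5/11]$, with the value $2+2\sigma$ at $1/y=0$. So $P_+$ obeys (\ref{cx}) for all $y\geq y_s$ when $|\sigma|$ is small.

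For $P_-$, condition (\ref{cx}) reads
\begin{equation}\label{cxm}
 (y-\sigma)\big[1-e^{-(1+2\sigma)\tau(y)}\big]\leq1\,.
\end{equation}
The left hand side is nonpositive for $y\leq\sigma$ and increasing for $y>\sigma$. It is below $1$ at $y=1$ when $|\sigma|$ is small. Let $y_a\in(1,y_s)$ be the point at which it reaches $1$, and put $y_a=y_s$ if there is no such point. We define
\begin{equation}\label{P}
 P(y)=\begin{cases}
 P_-(y)\,,&y\leq y_a\,,\\
 P_-(y_a)+(y-1-\sigma)^2-(y_a-1-\sigma)^2\,,&y_a<y\leq y_s\,,\\
 P_+(y)\,,&y>y_s\,.
 \end{cases}
\end{equation}
The first and third pieces satisfy all of (\ref{c0})--(\ref{cx}).

\paragraph{The middle piece.}
Suppose $y_a<y_s$. On the middle piece (\ref{cx}) is an equality. With $v=y-\sigma>1$, condition (\ref{c2}) becomes $(v-1)Q_2\geq vP$, or
\[
 P-(v-1)^2\leq\Big(1-\frac1v\Big)\big[2(1+\sigma)y+2\kappa-\sigma-\sigma^2\big]\,.
\]
The two sides agree at $y_a$, where $P_-$ gives equality in both (\ref{c2}) and (\ref{cx}). The left side is constant and the right side increases, so (\ref{c2}) holds. Since $Q_0>0$ for $y>1$, Eqs.~(\ref{c2}) and (\ref{id}) then imply (\ref{c0}).

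\paragraph{The junctions.}
If $y_a<y_s$, then $P$ is continuously differentiable at $y_a$. At $y_s$ it may jump. Since $Q_\delta(y_s)>0$, Eq.~(\ref{ric}) shows that solutions cross $y_s$ only from above. Hence $V$ cannot jump upwards provided $P(y_s)\leq P_+(y_s)$. For $y_a=y_s$ this is (\ref{order}). For $y_a<y_s$ we have, at $y=y_s$,
\[
 P\leq(v-1)\frac{Q_2}{v}=(v-1)\frac{Q_0}{v-2}\leq P_+\,.
\]
The three steps use (\ref{c2}) for the middle piece, the identity (\ref{id}), and (\ref{cx}) for $P_+$.

Finally, $P$ is positive and $P/y^2\to1$ as $y\to\pm\infty$. So $V$ is continuous at the zeros of $f$, where it equals $u^2/x^2$, and it lies between two positive multiples of $\|z\|^2/x^2$. Thus $V$ is a Lyapunov function. Together with (\ref{upper}) this completes the proof of (\ref{main}).

\subsection{The case when $\xi>\xi_c$}\label{s:res}

Now $G>1$. The construction above suggests the worst history: radiation while $y>y_s$, and de Sitter expansion while $y<y_s$. In this subsection $P_\pm$ and $y_s$ are taken at $\sigma=0$.

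Consider first the discontinuous history with $\delta=2$ for $0<N<\tau(0)$, followed by a periodic alternation of
\[
 \delta=0\ \text{ for }\ n_r=\ln\frac{2\kappa}{\kappa+1}\ \text{ e-folds}\,,\qquad\quad
 \delta=2\ \text{ for }\ n_d\ \text{ e-folds}\,.
\]
Appendix~A shows that $n_r>n_d$, so $\bar q=(n_r-n_d)/(n_r+n_d)>0$.

We follow the $k=0$ solution which starts from $(1,0)^{\sf T}$, using (\ref{ric}). The first stage takes $y$ from $0$ to $-\infty$, where $f=0$. Each radiation stage then takes $y$ from $+\infty$ to $y_s$, because $\int_{y_s}^\infty dy/Q_0=n_r$. Each de Sitter stage takes it from $y_s$ to $-\infty$.

The quantity $\cH^2f^2P_+$ is constant in the radiation stages, and $\cH^2f^2P_-$ is constant in the de Sitter stages. Both reduce to $\cH^2u^2$ at $f=0$. By (\ref{G}), one period therefore multiplies $\cH|u|$ by $G$, while it multiplies $\cH$ by $e^{n_d-n_r}$. Our solution is thus an eigenvector of the evolution over a period, with eigenvalue $-Ge^{n_r-n_d}$. The determinant of that evolution is $\exp[-\int(1+\delta)dN]<1$, so the other eigenvalue has modulus below one. Assumptions (i)--(iii) of section~\ref{s:low} hold, and the exponent defined there is
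\begin{equation}\label{gres}
 \gamma_{\rm res}=\frac{2\ln G}{n_r+n_d}>0\,.
\end{equation}

To make the history admissible, we convolve $\delta(N)$ with a smooth nonnegative kernel of unit integral supported in $[0,h]$. The result lies in $[0,2]$, vanishes for $N\leq0$, and has bounded derivatives of every order. It is eventually periodic, with the same period and the same $\bar q$. As $h\to0$ it converges to the original in $L^1$ on bounded intervals, so the $k=0$ evolution matrices converge as well. Conditions (ii) and (iii) are open, and a simple eigenvalue varies continuously.

We may therefore apply (\ref{lower}). For every $\gamma<\gamma_{\rm res}$ there is an admissible history with
\begin{equation}
 \limsup_{a\to\infty}\;a^{-\gamma}\,|\rho_q|/\rho_b=\infty\,.
\end{equation}
For example, $\xi=3$ gives $n_r\simeq0.64$, $n_d\simeq0.34$ and $\gamma_{\rm res}\simeq0.59$. Throughout these histories $\xi R\geq0$.

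\section{Comparison with constant deceleration}\label{s:comp}

The exponent (\ref{gamma}) is positive precisely in the regions (\ref{JP}), with $\epsilon=\epsilon_m$. There it equals the exponent $3(w_b-w_q)$ obtained in Ref.~\cite{JP}, where $w_q=p_q/\rho_q$. Section~\ref{s:neg} shows that this value has a wider meaning. For $\xi\leq0$, no variation of $\epsilon$ between $\epsilon_m$ and $2$ can produce a larger power. Our derivation needs no continuation in the Hankel index, and smooth matching leaves no undetermined radiation term.

The growth above $\xi_c$, on the other hand, cannot be seen at late times in any model with finitely many eras. More generally, suppose that $\delta(N)$ tends to a limit $\delta_\infty$, and let $\kappa>0$. In (\ref{V2}) take
\[
 P=y^2+y+P_0\,,\qquad P_0=\kappa\delta_\infty+\tfrac12(3-\delta_\infty)\geq\tfrac12\,.
\]
Eq.~(\ref{dV}) gives
\begin{equation}
 \partial_NV=-\frac{f^2}{x^2}\Big[y^2+(2\kappa-1)(\delta-\delta_\infty)y
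 +\kappa\delta+2(2-\delta)P_0+3x^2\Big]\,.
\end{equation}
Here $\kappa\delta+2(2-\delta)P_0\geq2\min(\kappa,1)$. So $\partial_NV\leq-cV$ once $\delta$ is close to $\delta_\infty$, while $\partial_NV\leq CV$ during the finite time before that. Hence (\ref{hyp}) holds with $\lambda=1$ and some $\sigma<0$. Together with section~\ref{s:small}, this shows that $\rho_q/\rho_b$ is bounded for \emph{every} $\xi>0$ whenever $\epsilon$ converges. The conclusion drawn in Ref.~\cite{JP} is therefore correct for all admissible histories which settle down. It fails for general ones.

\section{Summary and discussion}\label{s:sum}

We have determined when the vacuum fluctuations of a massless scalar, regulated by an initial radiation era, can outgrow a background whose equation of state varies freely between $-1$ and $1/3$. Power law growth is impossible exactly when
\[
 0\leq\xi\leq\xi_c\simeq1.78\,.
\]
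The two ends of this interval have different origins. Below it the field is tachyonic, and steady de Sitter expansion gives the largest power. Above it the instability is a resonance. The restoring force $\xi R$ is switched off while the field moves away from zero, and switched on while it returns.

The resonance must overcome the Hubble damping. It must also overcome the loss of modes which enter the Hubble radius, because the worst history decelerates on average. The weight $x^{-2}$ in (\ref{V2}) accounts for this loss. It reflects the infrared spectrum (\ref{init}) of the matched state, so another infrared regulator may lead to a different upper threshold.

At $\xi=0$ the logarithm in (\ref{main}) agrees with the growth found in a radiation era following inflation~\cite{GPP}. We have not shown that a logarithm occurs at $\xi_c$. Above $\xi_c$, Eq.~(\ref{gres}) is a lower bound on the largest exponent and we do not claim that it is optimal. The sharpness of $\xi_c$ refers to the class in which $L$ is finite but arbitrary. We make no claim outside $0\leq\epsilon\leq2$, where simpler effects take over: for $\epsilon<0$ the curvature itself grows, and for $\epsilon>2$ the created quanta redshift more slowly than the background~\cite{Ford}.

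Nowhere did we assume that the geometry solves the classical field equations. If $\rho_b$ is read as the total density $3M_P^2H^2$, the bound (\ref{main}) applies equally to any admissible geometry which already includes backreaction. For $0<\xi<\xi_c$ the scalar then supplies at most a fraction $C\hat H^2/M_P^2$ of the energy, however long the expansion lasts. How the geometry responds once the growth outside this interval becomes large is a question we have not addressed.

\section*{Appendix A: The critical coupling}

For $\kappa\geq1$ and $s=\sqrt{8\kappa-1}$ we have
\begin{equation}
 n_d=\int_{-\infty}^{2\kappa/(\kappa-1)}\frac{dy}{y^2+y+2\kappa}
 =\frac2s\Big[\pi-\arctan\frac{(\kappa-1)s}{5\kappa-1}\Big]\,.
\end{equation}
With $\kappa=6\xi-1$, the condition $G=1$ is therefore Eq.~(\ref{xic}).

Both the integrand and the upper limit decrease with $\kappa$, so $n_d$ is positive and decreasing. The prefactor $F=(\kappa+1)^3/(8\kappa^2)$ in (\ref{G}) decreases from $1$ on $[1,2]$, and increases without bound for $\kappa\geq2$. Hence $G<1$ on $[1,2]$, and beyond that $G$ increases strictly to infinity. There is thus a unique $\kappa_c>1$ with $G=1$, and $G<1$ below it and $G>1$ above it.

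The closed forms give
\[
\begin{array}{c|ccc}
 \xi&\ln F&n_d&n_r\\\hline
 1.78&0.4856&0.4870&0.595\\
 1.79&0.4900&0.4851&0.595
\end{array}
\]
so that $1.78<\xi_c<1.79$, and in particular $\kappa_c<10$. Since $n_r$ increases with $\kappa$ while $n_d$ decreases, the first row also shows that $n_r>n_d$ for all $\xi\geq\xi_c$.

\end{document}
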